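\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{algo}{Algorithm}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\ii}{\mathrm i}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tO}{\widetilde O}

\title{\bf Optimal Estimation of Points of Impact in Nonparametric Regression with Arbitrary Link Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scalar outcome may depend on a functional predictor only through its values at a few unknown time points. Po{\ss} et al.\ (2020) estimate these ``points of impact'' super-consistently when the predictor is a rough Gaussian process and every partial derivative of the regression function has nonzero mean. We show that both the roughness and the condition on the derivatives can be dropped. A single estimator recovers the number and the locations of the points for every measurable regression function, given $2+\epsilon$ moments of the outcome. Its rate is optimal for rough and for smooth predictors, and it extends to elliptical and L\'evy processes. For rough Gaussian predictors we also find the exact local asymptotic minimax risk, and attain it without knowing the conditional law of the outcome.
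\end{abstract}

\section{Introduction}

When a trajectory is recorded together with a scalar outcome, one often wants to know which moments of the trajectory matter. An example is the search for the scenes of a film that determine a viewer's final rating. A natural model for this question is
\begin{equation}\label{model}
Y=g\big(X(\tau_1),\dots,X(\tau_S)\big)+\varepsilon,\qquad \E(\varepsilon\mid X)=0,
\end{equation}
where the function $g$, the number $S$ and the \emph{points of impact} $\tau_r$ are unknown.

Our starting point is Theorem 2.2 of Po{\ss} et al.\ (2020), which is, as far as we know, the strongest result for this model. It assumes that $X$ is Gaussian with $\E(X(t+h)-X(t))^2$ of order $|h|^\kappa$, $0<\kappa<2$, in the sense of \eqref{rough} below. It also assumes that $Y$ is sub-Gaussian and that $g$ is differentiable with
\begin{equation}\label{ade}
0<\big|\E\,\partial_r g\big(X(\tau_1),\dots,X(\tau_S)\big)\big|<\infty,\qquad r=1,\dots,S.
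\end{equation}
The kinks of $t\mapsto\E(YX(t))$ then locate the $\tau_r$ at the rate $n^{-1/\kappa}$, and $S$ is recovered if a threshold exceeds an unspecified constant. Condition \eqref{ade} is essential to this method. For $g(x)=\cos x$ or $g(x_1,x_2)=x_1x_2$, for instance, $\E(YX(t))$ vanishes identically.

We improve this theorem in four ways.
\begin{enumerate}
\item Its conclusions hold, with a new estimator, for \emph{every} measurable $g$, provided $\E|Y|^{2+\epsilon}<\infty$ (Theorem \ref{main}). If $Y$ depends on $X$ only through the $X(\tau_r)$, no moment is needed.
\item The same estimator covers smooth predictors, and its rate is optimal over the whole range of smoothness (Theorems \ref{main} and \ref{lower}).
\item The result extends to elliptical and L\'evy processes, although Gaussianity cannot simply be deleted (Section \ref{sec:gen}).
\item For rough Gaussian predictors we find the best possible constant. An estimator that knows neither $S$, $\kappa$ nor the conditional law of $Y$ is asymptotically as good as any estimator that knows everything except $\tau_r$ (Theorems \ref{eff} and \ref{lam}).
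\end{enumerate}

Earlier work mostly concerns a known link. Lindquist and McKeague (2009) and McKeague and Sen (2010) obtain limit laws for one point of impact in logistic and linear regression. Kneip et al.\ (2016) allow an unknown number of points in the linear model, and Berrendero et al.\ (2019) prove consistency of least squares selection in linear models with general covariance. Ferraty et al.\ (2010) treat a nonparametric $g$ at nonparametric rates.

We borrow several ideas. Least squares with Gaussian regressors tolerates an unknown link (Brillinger, 1983). Transforming the response can reveal hidden directions (Li, 1991; Damian et al., 2025), and trigonometric weights can encode conditional moment restrictions (Bierens, 1982). Section \ref{sec:eff} combines adaptive estimation (Stone, 1975; Bickel, 1982) with the theory of Bayes estimators in cusp-type problems (Ibragimov and Has'minskii, 1981).

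Section \ref{sec:poi} treats identification and rates, and Section \ref{sec:eff} treats efficiency. All proofs are in the appendices.

\section{Estimating points of impact}\label{sec:poi}

\subsection{Theoretical framework}

Let $(X_i,Y_i)$, $i\le n$, be i.i.d.\ copies of $(X,Y)$, where $X$ is a centered process on $[0,1]$ with covariance $\sigma$. Let $T=\{\tau_1<\dots<\tau_S\}\subset(0,1)$ with $S\ge0$. Write $\xi=(X(\tau_1),\dots,X(\tau_S))^\top$ and $\Sigma=\E\xi\xi^\top$. Measures on $[0,1]$ are signed and finitely supported, and we put $X(\mu)=\sum_t\mu(t)X(t)$ and $|\mu|=\sum_t|\mu(t)|$. Sample means are denoted by $\Pn$ and $L^k$ norms by $\|\cdot\|_k$. Constants $C$ may depend on the law of $(X,Y)$.

Po{\ss} et al.\ assume that, for some $0<\kappa<2$ and some $\omega$ of class $C^2$ near $[0,1]^3$,
\begin{equation}\label{rough}
\sigma(s,t)=\omega(s,t,|s-t|^\kappa),\qquad c(t):=-\partial_3\omega(t,t,0)>0 .
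\end{equation}
We need less.

\begin{assumption}\label{cov}
There are $\gamma>0$ and a continuous, strictly increasing function $\rho\ge0$ on $[0,1]$ with $C^{-1}x^2\le\rho(xh)/\rho(h)\le Cx^\gamma$ for $x,h\in(0,1]$, such that:
\begin{itemize}
\item[a)] $\|X(s)-X(t)\|_2^2\le C\rho(|s-t|)$.
\item[b)] If $X(\mu)=0$ almost surely, then $\mu$ vanishes on $(0,1)$.
\item[c)] For any distinct $z_1,\dots,z_k\in(0,1)$ there is $c_0>0$ such that, for all $t_l$ close enough to $z_l$ and all real $\alpha_l,\beta_l$,
\[
\Big\|\sum_l\alpha_lX(z_l)+\sum_l\beta_l\big(X(t_l)-X(z_l)\big)\Big\|_2^2\ge c_0\sum_l\big(\alpha_l^2+\beta_l^2\rho(|t_l-z_l|)\big).
\]
\end{itemize}
\end{assumption}

Condition \eqref{rough} implies this assumption with $\rho(h)=h^\kappa$. It also holds with $\rho(h)=h^2$ for every stationary process with a nonzero spectral density of finite second moment, and it holds for every Mat\'ern covariance (Appendix \ref{app:cov}). By a), Gaussian processes may be taken to have continuous paths.

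\begin{assumption}\label{mod}
One of the following models holds for $T$, and that model fails for every proper subset of $T$.
\begin{itemize}
\item[(M)] $\E(Y\mid X)=g(\xi)$ with $g$ measurable, and $\E|Y|^{2+\epsilon}<\infty$ for some $\epsilon>0$.
\item[(D)] $Y$ and $X$ are conditionally independent given $\xi$.
\end{itemize}
\end{assumption}

Minimality only says that each $\tau_r$ has some effect, and it follows from \eqref{ade}. Model (D) includes binary outcomes and independent errors of any law.

Under (M), let $\Psi$ consist of the identity map. Under (D), let it consist of the indicators $1\{\,\cdot\le y\}$, $y\in\mathbb Q\cup\{\infty\}$. In both cases $\E(\psi(Y)\mid X)=g_\psi(\xi)$ for each $\psi\in\Psi$. For every $r$, some $g_\psi(\xi)$ is not almost surely a function of the coordinates other than $\xi_r$.

Draw \emph{anchors} $s_1,s_2,\dots$ independently and uniformly from $(0,1)$, independently of the data, and put $A_j=\{s_1,\dots,s_j\}$. All results hold for almost every draw, which we regard as fixed. In particular, the anchors are distinct, irrational, dense and outside $T$. Our \emph{pseudo-responses} are the countably many variables
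\begin{equation}\label{pseudo}
\psi(Y)\cos\Big(\sum_{l\le k}u_lX(s_l)\Big),\qquad \psi(Y)\sin\Big(\sum_{l\le k}u_lX(s_l)\Big),
\end{equation}
with $\psi\in\Psi$, $k\ge1$ and $u\in\mathbb Q^k$. List them in a fixed order as $W_1,W_2,\dots$, with repetitions, so that $W_j$ has $k\le j$ and $\sum|u_l|\le j$.

\begin{theorem}\label{ident}
Let $X$ be Gaussian, and let Assumptions \ref{cov} and \ref{mod} hold. There are measures $\theta_j$ on $T\cup A_j$, with $|\theta_j|\le Cj^C$, such that
\[
W_j=X(\theta_j)+e_j,\qquad \E\big(e_jX(t)\big)=0\quad\text{for all }t\in[0,1].
\]
Moreover, for every $r$ there is a $j$ with $\theta_j(\tau_r)\ne0$.
\end{theorem}

Thus each pseudo-response follows a linear points of impact model, and together these models reveal all of $T$.

\subsection{Estimation algorithm}

The curves are observed on the grid $\mathcal G=\{0,1/(p-1),\dots,1\}$. Let $[t]$ be a grid point nearest to $t$, and let $[\mu]$ be the image of $\mu$ under $t\mapsto[t]$. Let $\check W_j$ be $W_j$ with each $X(s_l)$ replaced by $X([s_l])$. Ties below are broken by any measurable rule.

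\begin{algo}[Estimating points of impact]\label{alg1}\
\begin{enumerate}
\item {\bf Select} a set $K\subset\mathcal G$ and measures $\mu_j$ on $K\cup A_j$, $j\le n$, that minimize
\[
\sum_{j\le n}2^{-j}\,\Pn\big(\check W_j-X([\mu_j])\big)^2+n^{-1/3}\Big(\#K+\sum_{j\le n}2^{-j}|\mu_j|^2\Big).
\]
Put $\widehat S=\#K$ and write $K=\{\tilde\tau_1<\dots<\tilde\tau_{\widehat S}\}$.
\item {\bf Choose}, for each $r\le\widehat S$, an index $j_r$ that maximizes $2^{-j}|\mu_j(\tilde\tau_r)|$.
\item {\bf Refit.} For each $r$, minimize $\Pn(\check W_{j_r}-X([\mu]))^2$ over grid points $t_s$ with $|t_s-\tilde\tau_s|\le n^{-1/7}$, $s\le\widehat S$, and measures $\mu$ on $\{t_1,\dots,t_{\widehat S}\}\cup A_{j_r}$. Let $\widehat\tau_r$ be the minimizing $t_r$.
\end{enumerate}
\end{algo}

\noindent{\bf Remark:} \emph{The algorithm involves no unknown constants. Its subset search is, however, more expensive than the scan of Po{\ss} et al. Our claims concern asymptotic accuracy and, like theirs, refer to a fixed law of $(X,Y)$.}

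\subsection{Asymptotic results}

For large $n$, define $h_n$ by $\rho(h_n)=1/n$.

\begin{theorem}\label{main}
Let $X$ be Gaussian, let Assumptions \ref{cov} and \ref{mod} hold, and let $1/p=O(h_n)$. Then
\[
P(\widehat S=S)\to1\qquad\text{and}\qquad\max_{r\le S}|\widehat\tau_r-\tau_r|=O_P(h_n).
\]
\end{theorem}

Under \eqref{rough} we have $h_n=n^{-1/\kappa}$, and the grid of Po{\ss} et al.\ is fine enough. For the differentiable stationary processes above, $h_n=n^{-1/2}$. These rates cannot be improved, even at a typical fixed location and with $g$ known.

\begin{theorem}\label{lower}
Let $X$ satisfy Assumption \ref{cov} a), and let $Y=g(X(\tau))+\varepsilon$, with $g$ Lipschitz and $\varepsilon\sim N(0,1)$ independent of $X$. For any sequence of estimators $t_n$, even if based on the complete curves, the set of $\tau$ at which $t_n-\tau=o_P(h_n)$ has Lebesgue measure zero.
\end{theorem}

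Po{\ss} et al.\ (2020, Section 2.4.2) expect higher order differences to give still faster super-consistent rates for smooth predictors. Theorem \ref{lower} shows that no method beats $n^{-1/2}$ once $\|X(s)-X(t)\|_2\le C|s-t|$.

\subsection{Generalizations}\label{sec:gen}

A covariance condition alone does not suffice. On the time interval $[0,6]$, put $X(0)=0$, $X(3)=\sqrt3N$ and $X(5)=N^3/\sqrt3$, with $N$ standard normal. Join these values by independent Brownian bridges, and continue after time $5$ with an independent Brownian motion. Since $\E X(3)^2=\E X(3)X(5)=3$ and $\E X(5)^2=5$, the covariance is $\min(s,t)$. But
\[
Y=\tanh X(5)=\tanh\big(X(3)^3/9\big)
\]
has two representations satisfying \eqref{ade}, with different points of impact.

Gaussianity can nevertheless be relaxed. Write $X^*=\sup_t|X(t)|$.

\begin{theorem}\label{nongauss}
Replace the moment condition in (M) by $\E(Y^2\mid X)\le C(1+X^*)^2$. Then Theorems \ref{ident} and \ref{main} remain true in each of the following cases.
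\begin{itemize}
\item[i)] $X=RG$, where $G$ is Gaussian, $R>0$ is independent of $G$, and $\E R^4<\infty$.
\item[ii)] $X$ is a nonzero centered L\'evy process with $\E X(1)^4<\infty$, and it has a Brownian component or a finite L\'evy measure.
\item[iii)] $X$ is any nonzero centered L\'evy process with $\E X(1)^4<\infty$, and $T$ is contained in every finite subset of $(0,1)$ for which the model holds.
\end{itemize}
In cases ii) and iii) the rate is $h_n=1/n$.
\end{theorem}

The condition in iii) says that the minimal set is unique. Po{\ss} et al.\ treat elliptical processes under an analogue of \eqref{ade}. Poisson and other L\'evy processes are among their motivating examples, but are not covered by their rate theorem. General nonlinear diffusions remain outside our results.

\section{Subsequent efficient estimation}\label{sec:eff}

In this section $X$ is Gaussian and satisfies \eqref{rough}, Assumption \ref{mod} holds with model (D) and $S\ge1$, and $p/n^{1/\kappa}\to\infty$. Fix $r\le S$.

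Consider the rational linear combinations of the functions $\psi(y)\cos(u^\top x)$ and $\psi(y)\sin(u^\top x)$, with $\psi\in\Psi$ and $u\in\mathbb Q^S$. They are dense in $L^2$ of the law of $(Y,\xi)$. List them as $w_1,w_2,\dots$, with repetitions, so that $|w_j|$ and its first two derivatives in $x$ are bounded by $j$. With $w$ evaluated at $(Y,\xi)$, put
\[
\vartheta(w)=\E\big(w\,(\Sigma^{-1}\xi)_r-\partial_{x_r}w\big),\qquad I_r=\sup_j\big\{2\vartheta(w_j)-\E w_j^2\big\},\qquad \Gamma_r=2c(\tau_r)I_r .
\]
This variational definition of Fisher information, in the manner of Huber (1964), makes sense for every conditional law, and $0<I_r\le\infty$. For a regular conditional density $q(y|x)$ it gives $I_r=\E(\partial_{x_r}\log q)^2$.

\begin{algo}[Efficient estimation]\label{alg2}\
\begin{enumerate}
\item {\bf Apply} Algorithm \ref{alg1} to the first $n_0=\lceil n/\log n\rceil$ observations. Call the estimates $\bar\tau_s$, put $\bar\xi=(X(\bar\tau_s))_s$, and use $\widehat S$ in place of $S$.
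\item {\bf Choose} a score from the same observations. For $j\le\log n$, regress $w_j(Y,\bar\xi)$ on $\bar\xi$ by least squares without intercept, with coefficients $\hat b_j$. Put $\hat\vartheta_j=\hat b_{j,r}-\mathbb P_{n_0}\partial_{x_r}w_j(Y,\bar\xi)$. Let $w,\hat b,\hat\vartheta$ belong to an index that maximizes $2\hat\vartheta_j-\mathbb P_{n_0}w_j(Y,\bar\xi)^2$.
\item {\bf Calculate}
\[
\Lambda(t)=\sum_{i>n_0}\Big\{\big(w(Y_i,\bar\xi_i)-\hat b^\top\bar\xi_i\big)\big(X_i(t)-X_i(\bar\tau_r)\big)-\tfrac12\hat\vartheta\big(X_i(t)-X_i(\bar\tau_r)\big)^2\Big\}.
\]
Put $\tau_r^*=\sum te^{\Lambda(t)}/\sum e^{\Lambda(t)}$, with both sums over $t\in\mathcal G$, $|t-\bar\tau_r|\le n^{-1/3}$.
\end{enumerate}
\end{algo}

Let $B$ be two-sided fractional Brownian motion with $B(0)=0$ and $\E(B(u)-B(v))^2=|u-v|^\kappa$. Put
\[
Z(u)=\exp\big(B(u)-|u|^\kappa/2\big),\qquad\zeta=\int uZ(u)\,du\Big/\int Z(u)\,du .
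\]

\begin{theorem}\label{eff}
For every conditional law of $Y$ given $\xi$,
\[
n^{1/\kappa}(\tau_r^*-\tau_r)\xrightarrow{d}\Gamma_r^{-1/\kappa}\zeta,
\]
where the limit is zero if $I_r=\infty$.
\end{theorem}

For the lower bound, let $P_u$ be the law obtained by moving $\tau_r$ to $\tau_r^u=\tau_r+u(n\Gamma_r)^{-1/\kappa}$. The other points, the law of $X$ and the conditional law of $Y$ stay fixed.

\begin{theorem}\label{lam}
Suppose that $Y$ given $\xi=x$ has a density $q(y|x)$ with respect to a $\sigma$-finite measure $\lambda$. Suppose that $\sqrt q$ is locally absolutely continuous in $x_r$, with $\E\int(\partial_{x_r}\sqrt q)^2(y|\xi)\,\lambda(dy)<\infty$. Then $I_r<\infty$, and every sequence of estimators $t_n$ satisfies
\[
\lim_{M\to\infty}\liminf_{n\to\infty}\sup_{|u|\le M}\E_u\min\big\{(n\Gamma_r)^{2/\kappa}(t_n-\tau_r^u)^2,\,4M^2\big\}\ge\E\zeta^2 .
\]
This holds even if $t_n$ uses $q$, $\sigma$, the other points and the complete curves. For $t_n=\tau_r^*$ the limit in $n$ exists and equality holds.
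\end{theorem}

For comparison, take Brownian $X$ and a linear model with normal errors. After scaling by $n\Gamma_1$, the least squares estimator of McKeague and Sen (2010) converges to $\arg\max Z$, which has second moment $26$. In contrast, $\E\zeta^2=16\sum_{k\ge1}k^{-3}\approx19.23$ (Ibragimov and Has'minskii, 1981; Rubin and Song, 1995).

\appendix

\section{Identifying points of impact}

\subsection{The covariance assumption}\label{app:cov}

Under \eqref{rough}, Taylor expansions of $\omega$ give
\begin{equation}\label{taylor}
\begin{gathered}
\|X(t+h)-X(t)\|_2^2=(2c(t)+o(1))|h|^\kappa,\qquad |\sigma(t+h,s)-\sigma(t,s)|\le C|h|^{\kappa\wedge1},\\
\big|\E\big(X(t+h)-X(t)\big)\big(X(s+h')-X(s)\big)\big|\le C|hh'|.
\end{gathered}
\end{equation}
These hold uniformly for small $h,h'$, the last one when $|s-t|$ is bounded away from zero. Likewise, for $z\in(0,1)$,
\[
\E X(\mu)\big(X(z)-\tfrac12X(z+h)-\tfrac12X(z-h)\big)=\mu(z)c(z)|h|^\kappa+o(|h|^\kappa).
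\]
This proves a) and b) of Assumption \ref{cov}. By \eqref{taylor}, the standardized increments at the $z_l$ are asymptotically uncorrelated with one another and with the $X(z_l)$. This gives c).

Now let $X$ be stationary with a nonzero spectral density of finite second moment. The difference quotients converge in $L^2$ to $X'(z_l)$. A nontrivial function $x\mapsto\sum(\alpha_l+\ii\beta_lx)e^{\ii xz_l}$ has only isolated zeros, so the variables $X(z_l),X'(z_l)$ are linearly independent. This gives a)--c) with $\rho(h)=h^2$.

These two cases contain the Mat\'ern covariances of smoothness other than $1$. For smoothness $1$, the variance of an increment is of order $\rho(h)=h^2\log(e/h)$. The spectral density is positive, which gives b). The covariance is Lipschitz and smooth off the diagonal, so c) follows as in the first case.

\subsection{Proof of Theorem \ref{ident}}\label{app:id}

We treat $X=RG$ at once, normalized so that $\E R^2=1$. The Gaussian case is $R=1$. Let $\sigma(t,T)=\E X(t)\xi^\top$ and $X^\perp(t)=X(t)-\sigma(t,T)\Sigma^{-1}\xi$. Given $(R,\xi)$, the process $X^\perp$ is centered Gaussian, and its covariance is $R^2$ times its unconditional covariance.

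Put $m=g_\psi(\xi)$ and $V=e^{\ii X(\nu)}$ for a measure $\nu$. Conditional Gaussian integration by parts gives
\[
\E\big(mVX^\perp(t)\big)=\ii\,\E(R^2mV)\,\E\big(X^\perp(t)X(\nu)\big).
\]
Therefore
\begin{equation}\label{stein}
\begin{gathered}
\E\big(\psi(Y)VX(t)\big)=\sigma(t,T)\,b(\nu)+\ii\,\E(R^2mV)\,\E\big(X(t)X(\nu)\big),\\
b(\nu)=\Sigma^{-1}\big\{\E(mV\xi)-\ii\,\E(R^2mV)\,\E(\xi X(\nu))\big\}.
\end{gathered}
\end{equation}
Real and imaginary parts give the measures $\theta_j$, with $|\theta_j|\le Cj$.

Suppose that $\theta_j(\tau_r)=0$ for all $j$. Then, for every $\psi$, we have $b_r(\nu)=0$ for all rational measures $\nu$ on the anchors. By continuity this extends to $\nu=\sum_su_s\delta_{\tau_s}$, so
\begin{equation}\label{fourier}
\E\Big[m\,e^{\ii u^\top\xi}\big((\Sigma^{-1}\xi)_r-\ii R^2u_r\big)\Big]=0\qquad\text{for all }u\in\mathbb R^S .
\end{equation}
Let $\varphi_\Sigma$ be the $N(0,\Sigma)$ density and $f(x)=\E R^2\varphi_{R^2\Sigma}(x)$. Off the origin, $f$ is smooth and positive, and $\partial_rf(x)=-(\Sigma^{-1}x)_r\,\E\varphi_{R^2\Sigma}(x)$. Both $g_\psi f$ and $g_\psi\partial_rf$ are integrable. Equation \eqref{fourier} is the Fourier transform of the distributional identity $\partial_r(g_\psi f)=g_\psi\partial_rf$. Hence $\partial_rg_\psi=0$ on $\mathbb R^S\setminus\{0\}$.

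If $S\ge2$, it follows that $g_\psi$ is almost everywhere a function of the other coordinates. If $S=1$, then $g_\psi$ is constant on each half-line, and \eqref{fourier} with $u=0$ shows that the two constants agree. As $\psi$ was arbitrary, this contradicts minimality. \qed

\subsection{Identification for L\'evy processes}

We prove Theorem \ref{ident} in cases ii) and iii) of Theorem \ref{nongauss}. Here $\sigma(s,t)=v\min(s,t)$, so \eqref{rough} holds with $\kappa=1$.

\emph{The linear model.} Given $X$ at finitely many times, the conditional mean of $X(t)$ interpolates linearly between these values and $X(0)=0$, by exchangeability of the increments. After the last time it is constant. So we may take $X(\theta_j)$ to be the orthogonal projection of $W_j$ onto the span of $\xi$ and of the $X(s_l)$ with $u_l\ne0$ in \eqref{pseudo}.

Then $v\int_0^1\theta_j((t,1])^2dt=\|X(\theta_j)\|_2^2\le C$. By the Borel--Cantelli lemma, the gaps in $\{0\}\cup T\cup A_j$ exceed $j^{-4}$ for all large $j$. Hence $|\theta_j|\le Cj^3$.

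\emph{A symmetry.} Suppose that $\theta_j(\tau)=0$ for all $j$, where $\tau=\tau_r$. Choose $\delta>0$ so that $[\tau-\delta,\tau+2\delta]\subset(0,1)$ contains no other point of $T$. Let $h=\delta/N$ with $N\in\mathbb N$. Let $D_{-k}$ and $D_k$ be the increments of $X$ over the $k$th cells of length $h$ to the left and to the right of $\tau$. Let $\mathcal F_h$ be generated by the $X(s)$ with $|s-\tau|\ge h$, and put $m=g_\psi(\xi)$.

The covariance of $D_{-1}-D_1$ with $X(s)$ vanishes for $|s-\tau|\ge h$. So $D_{-1}-D_1$ is orthogonal to every $W_j$ that uses only anchors in this region. By density of the anchors and uniqueness of Fourier transforms,
\begin{equation}\label{harness}
\E\big(m(D_{-1}-D_1)\mid\mathcal F_h\big)=0 .
\end{equation}
Fix $u\in\mathbb R$, and put
\[
\chi(z)=\ii\int_0^ue^{\ii xz}dx,\qquad Q(x,y)=e^{\ii ux}-e^{\ii uy}-(x-y)\chi(x+y).
\]
The function $Q$ vanishes on both axes, and $\partial_x\partial_yQ=-(x-y)\chi''(x+y)$. Thus $|Q(x,y)|\le C|xy|(|x|+|y|)$. Since $\E D_1^2$ and $\E D_1^4$ are $O(h)$, the variable $Q(D_{-1},D_1)$ has $L^1$ norm $O(h^{3/2})$ and $L^2$ norm $O(h)$. Truncating $m\in L^2$ gives $\E|mQ(D_{-1},D_1)|=o(h)$. The variable $\chi(D_{-1}+D_1)$ is bounded and $\mathcal F_h$-measurable, so \eqref{harness} yields
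\begin{equation}\label{swap}
\E\big[mV\big(e^{\ii uD_{-1}}-e^{\ii uD_1}\big)\big]=o(h),
\end{equation}
uniformly over $\mathcal F_h$-measurable $V$ with $|V|\le1$.

Let $U=\sum_{k\le N}D_{-k}$ and $U'=\sum_{k\le N}D_k$, and let $V$ be $\mathcal F_\delta$-measurable with $|V|\le1$. Pass from $\E(mVe^{\ii uU})$ to $\E(mVe^{\ii uU'})$ by replacing $D_{-k}$ with $D_k$, one $k$ at a time. Exchanging the $k$th cell with the first, on each side of $\tau$, preserves $m$, $V$ and the law of $X$. Each of the $N$ differences therefore has the form \eqref{swap}. Letting $N\to\infty$ gives
\[
\E(mVe^{\ii uU})=\E(mVe^{\ii uU'}).
\]
Let $\Phi(z)$ be $g_\psi(\xi)$ with $\xi_r$ replaced by $X(\tau-\delta)+z$, so that $m=\Phi(U)$. Given $\mathcal F_\delta$, the pair $(U,U')$ is exchangeable. The last display thus reads $\E[(\Phi(U)-\Phi(U'))Ve^{\ii uU}]=0$. Since $U+U'$ is $\mathcal F_\delta$-measurable and $V,u$ are arbitrary,
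\begin{equation}\label{sym}
\Phi(U)=\Phi(U')\quad\text{almost surely.}
\end{equation}

\emph{The contradiction.} Exchange $U'$ with $U''=X(\tau+2\delta)-X(\tau+\delta)$ in \eqref{sym}. This gives $m=\Phi(U'')$ for every $\psi$. So the model holds for
\[
T'=(T\setminus\{\tau\})\cup\{\tau-\delta,\tau+\delta,\tau+2\delta\},
\]
which contradicts iii). If $X$ has a Brownian component, its values on $T\cup T'$ have a positive joint density. By Fubini's theorem no $g_\psi$ depends on $x_r$, contrary to minimality.

Finally, let $X$ be compound Poisson, and remove its drift. Put $\tau_0=\xi_0=0$. Condition on the absence of jumps in $(\tau_{r-1},\tau-\delta]\cup(\tau,\tau+\delta]$. This event has positive probability, and conditioning on it does not change the null sets of the law of $\xi$. By \eqref{sym}, we may then replace $\xi_r$ by $\xi_{r-1}$ in every $g_\psi(\xi)$, again contrary to minimality. \qed

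\section{Estimating points of impact}

Let $\osc_J$ be the oscillation of $X$ on an interval $J$. Put $H=1+X^*+|Y|$ under (M) and $H=1+X^*$ under (D). We use only Assumption \ref{cov}, the conclusion of Theorem \ref{ident}, and
\begin{equation}\label{mom}
\E H^2(1+X^*)^2<\infty,\qquad\E H^2\osc_J^2\le C\rho(|J|).
\end{equation}
For Gaussian $X$, Dudley's entropy bound and Gaussian concentration give $\|\osc_J\|_k\le C_k\rho(|J|)^{1/2}$ for every $k$. Then \eqref{mom} follows from H\"older's inequality.

In Theorem \ref{nongauss} we may replace $H$ by $1+X^*$. Case i) is then immediate. For a L\'evy process, Doob's inequality gives $\E\osc_J^k\le C|J|$ for $k=2,4$. Moreover, $X^*$ is at most $\osc_J$ plus the supremum of the process with its increments on $J$ deleted. The latter is independent of $\osc_J$ and has bounded fourth moment. This proves \eqref{mom}.

\begin{lemma}\label{maxi}
Let $f_t$ be functions of one observation, indexed by a cube in $[0,1]^k$, with $f_{t_0}=0$. Suppose that on every subcube of side $h$ the oscillation of $t\mapsto f_t$ has $L^2$ norm at most $L\rho(h)^{1/2}$. Then
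\[
\E\sup_t|\Pn f_t-\E f_t|\le\frac{CL}{\sqrt n},\qquad
\E\sup_t\frac{n|\Pn f_t-\E f_t|}{(1+n\rho(|t-t_0|_\infty))^{3/4}}\le CL .
\]
\end{lemma}

\begin{proof}
For a class with envelope $F$ and $L^2$ bracketing numbers $N_{[\,]}$,
\[
\sqrt n\,\E\sup|\Pn f-\E f|\le C\int_0^{\|F\|_2}\sqrt{1+\log N_{[\,]}(x)}\,dx
\]
(van der Vaart, 1998, Corollary 19.35). On a subcube of side $h$ containing $t_0$ we have $\|F\|_2\le L\rho(h)^{1/2}$. Subdividing it gives $N_{[\,]}(xL\rho(h)^{1/2})\le Cx^{-2k/\gamma}$ for $x\le1$. The expected supremum over this subcube is thus at most $CL(\rho(h)/n)^{1/2}$, which proves the first bound.

For the second, apply this to the set where $n\rho(|t-t_0|_\infty)\le1$ and to the shells $2^{l-1}<n\rho(|t-t_0|_\infty)\le2^l$. The $l$th shell contributes at most $CL2^{-l/4}$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{main} and \ref{nongauss}]
\emph{Step 1: selection.} Put $d_j=\check W_j-W_j$. By \eqref{mom} and the grid condition, $\|d_j\|_2\le Cjn^{-1/2}$. Also $|e_j|\le Cj^CH$. Define
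\[
a_j=\sup_t|\Pn(e_j+d_j)X(t)|,\qquad b_n=\sup_{s,t}|\Pn X(s)X(t)-\sigma(s,t)|.
\]
Lemma \ref{maxi} and Theorem \ref{ident} give $\E a_j\le Cj^Cn^{-1/2}$ and $b_n=O_P(n^{-1/2})$. Hence
\[
\sum_j2^{-j}a_j^2\le\Big(\sum_j2^{-j/2}a_j\Big)^2=O_P(1/n).
\]
For any candidate $\mu_j$, let $F_j=X([\mu_j]-\theta_j)$ and $x_j=|\mu_j|+|\theta_j|$. Its residual is $e_j+d_j-F_j$, and
\begin{align*}
\big|\Pn(e_j+d_j-F_j)^2-\Pn(e_j+d_j)^2-\|F_j\|_2^2\big|&\le2a_jx_j+b_nx_j^2\\
&\le\sqrt n\,a_j^2+(n^{-1/2}+b_n)x_j^2 .
\end{align*}
Write $N=\sum_{j\le n}2^{-j}|\mu_j|^2$ and $N_0=\sum_{j\ge1}2^{-j}|\theta_j|^2<\infty$. Compare the minimizer with the candidate obtained from the $\theta_j$ by rounding the points of $T$ to the grid. That candidate has $\|F_j\|_2^2\le C|\theta_j|^2/n$. So the minimizer satisfies
\begin{equation}\label{basic}
n^{1/3}\sum_{j\le n}2^{-j}\|F_j\|_2^2+\#K+N\le S+N_0+\delta_n(1+N),\qquad\delta_n=o_P(1).
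\end{equation}

It suffices to argue along subsequences on which $\delta_n\to0$ almost surely. Fix such an outcome. Then $\#K$ and $N$ are bounded. Every subsequence therefore has a further one along which $\#K=k$ is constant, the points of $K$ converge, and all coefficients of each $\mu_j$ converge.

By \eqref{basic}, $\|F_j\|_2\to0$. By Assumption \ref{cov} a) and b), the limit of $\mu_j$ agrees with $\theta_j$ on $(0,1)$. Each $\tau_r$ is an atom of some $\theta_j$ and is not an anchor, so it is the limit of a point of $K$. Thus $k\ge S$. Fatou's lemma gives $\liminf N\ge N_0$, and then \eqref{basic} gives $k\le S$. The points of $K$ therefore converge to the distinct points of $T$. We conclude that
\[
P(\widehat S=S)\to1,\qquad\tilde\tau_r\xrightarrow{P}\tau_r,\qquad\mu_j(\tilde\tau_r)\xrightarrow{P}\theta_j(\tau_r).
\]
Moreover, $2^{-j}|\mu_j|\le2^{-j/2}\sqrt N$. So, with probability tending to one, $j_r$ is one of the finitely many maximizers of $2^{-j}|\theta_j(\tau_r)|$. Fix such a $j$, for which $\theta_j(\tau_r)\ne0$, and drop it from the notation.

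\emph{Step 2: localization.} Let $z_l$ be the points of $T\cup A_j$. For $t_l$ near $z_l$ and real $\beta_l$, put
\[
F=\sum_l\beta_lX(t_l)-X(\theta),\qquad D^2=\sum_l\big\{(\beta_l-\theta(z_l))^2+\theta(z_l)^2\rho(|t_l-z_l|)\big\}.
\]
Assumption \ref{cov} c) gives $\|F\|_2^2\ge D^2/C$. By \eqref{basic}, $\rho(|\tilde\tau_r-\tau_r|)=O_P(n^{-1/3})$. Since $\rho(h)\ge h^2/C$, we get $\tilde\tau_r-\tau_r=O_P(n^{-1/6})$, and this holds for every $r$. With probability tending to one, the shrinking windows of the refit thus contain the points $[\tau_s]$.

\emph{Step 3: the rate.} Split $F=F'+F''$, where
\[
F'=\sum_l(\beta_l-\theta(z_l))X(t_l),\qquad F''=\sum_l\theta(z_l)\big(X(t_l)-X(z_l)\big).
\]
As in Step 1, $|\Pn eF'|\le O_P(n^{-1/2})D$. The sample mean of $F'^2+2F'F''$ differs from its expectation by at most $Cb_n(D^2+D)$. Apply the second bound of Lemma \ref{maxi} to $eF''$ and $F''^2$, indexed by the $t_l$ with $\theta(z_l)\ne0$. Altogether, uniformly over candidates,
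\begin{equation}\label{unif}
n|\Pn eF|+n\big|\Pn F^2-\|F\|_2^2\big|\le O_P(1)(1+nD^2)^{3/4}+o_P(1)\,nD^2 .
\end{equation}
The candidate $F^0=X([\theta]-\theta)$ has $D^2=O(1/n)$ and $\|F^0\|_2^2=O(1/n)$. The minimizer of the refit therefore satisfies
\[
\Pn F^2-2\Pn(e+d)F\le\Pn(F^0)^2-2\Pn(e+d)F^0=O_P(1/n).
\]
Since $2\Pn dF\le\frac12\Pn F^2+2\Pn d^2$, this gives $\Pn F^2\le4|\Pn eF|+O_P(1/n)$. By \eqref{unif} and Step 2, $nD^2\le O_P(1)(1+nD^2)^{3/4}$. Hence $n\rho(|\widehat\tau_r-\tau_r|)=O_P(1)$. Finally, $n\rho(Mh_n)\ge M^\gamma/C$ for $M\ge1$, so $\widehat\tau_r-\tau_r=O_P(h_n)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{lower}]
Let $\delta_n=xh_n$. The Kullback--Leibler divergence between the sample laws at $\tau$ and $\tau+\delta_n$ is at most $Cn\rho(\delta_n)\le Cx^\gamma$. For a small fixed $x>0$, their total variation distance is thus at most $1/2$.

Put $\pi_n(\tau)=P_\tau(|t_n-\tau|<\delta_n/2)$ on $(0,1)$, and $\pi_n=0$ elsewhere. Then $\pi_n(\tau)+\pi_n(\tau+\delta_n)\le3/2$. Integrate over the set $E=\{\tau:\pi_n(\tau)\to1\}$. Continuity of translation in $L^1$ gives $2|E|\le\frac32|E|$, so $|E|=0$.
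\end{proof}

\section{Subsequent efficient estimation}

Write $\tO(x_n)$ for a quantity bounded by $x_n(\log n)^C$ for large $n$. Put $c=c(\tau_r)$ and
\[
\Delta(t)=X(t)-X(\tau_r)=a(t)^\top\xi+\Delta^\perp(t),
\]
where $\Delta^\perp$ is the residual of the projection on $\xi$. By \eqref{taylor}, $|a(t)|\le C|t-\tau_r|^{\kappa\wedge1}$. By (D), the residual process $X^\perp$ of Appendix \ref{app:id}, which equals $\Delta^\perp$, is independent of $(Y,\xi)$.

Equation \eqref{fourier} fails for some $\psi$ and some rational $u$. Thus $\vartheta$ is not identically zero, and $I_r>0$.

If $I_r<\infty$, then $\vartheta(w_j)^2\le I_r\E w_j^2$ for all $j$. By the Riesz theorem there is a score $\ell(Y,\xi)\in L^2$ with
\begin{equation}\label{riesz}
\vartheta(w_j)=\E w_j\ell,\qquad\E\ell^2=I_r,\qquad2\vartheta(w_j)-\E w_j^2=I_r-\|w_j-\ell\|_2^2 .
\end{equation}
Gaussian integration by parts gives $\vartheta(w_j)=0$ whenever $w_j$ does not depend on $y$. Hence $\E(\ell\mid\xi)=0$.

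\subsection{Proof of Theorem \ref{eff}}

\emph{Step 1: the pilot sample.} By Theorem \ref{main}, with probability tending to one, $\widehat S=S$ and $|\bar\tau_s-\tau_s|^\kappa\le(\log n)^2/n$ for all $s$. Then $|\bar\xi_i-\xi_i|$ is bounded by a sum of oscillations of $X_i$ over nonrandom intervals, and this sum has $L^4$ norm $\tO(n^{-1/2})$.

Apply the inequalities of Markov and Chebyshev, with a union bound over $j\le\log n$. With probability tending to one, all of $\hat b_j$, $\hat\vartheta_j$ and $\mathbb P_{n_0}w_j(Y,\bar\xi)^2$ are within $\tO(n^{-1/2})$ of $\Sigma^{-1}\E w_j\xi$, $\vartheta(w_j)$ and $\E w_j^2$.

Condition on any sequence of pilot samples with these properties. For the selected $w$, put
\[
\vartheta=\vartheta(w),\qquad e^0=w(Y,\xi)-\xi^\top\Sigma^{-1}\E w\xi .
\]
Then $2\vartheta-\E w^2\to I_r$. If $I_r<\infty$, it follows from \eqref{riesz} that $\vartheta\to I_r$ and $e^0\to\ell$ in $L^2$. If $I_r=\infty$, then $\vartheta\to\infty$ and eventually $\|e^0\|_2^2\le\E w^2\le2\vartheta$.

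\emph{Step 2: expansion of $\Lambda$.} Put $e^*=w(Y,\bar\xi)-\hat b^\top\bar\xi+\hat\vartheta(\bar\xi_r-\xi_r)$. Then $\|e^*-e^0\|_4=\tO(n^{-1/2})$ and
\[
\Lambda(t)-\Lambda(\tau_r)=\sum_{i>n_0}\big\{e_i^*\Delta_i(t)-\tfrac12\hat\vartheta\,\Delta_i(t)^2\big\}.
\]
Write $t=\tau_r+un^{-1/\kappa}$ and $h=|t-\tau_r|$. All bounds below are uniform in $h\le2n^{-1/3}$. Since $\kappa\wedge1>\kappa/2$,
\begin{equation}\label{small}
\tO(1)\big(h^{\kappa/2}+n^{1/2}h^{\kappa\wedge1}\big)=o(1)|u|^{\kappa/2}.
\end{equation}
Gaussian integration by parts given $(Y,\xi)$ shows that
\[
\E e^*\Delta^\perp(t)=\sum_s\big(\E\,\partial_{x_s}w(Y,\bar\xi)-\hat b_s+\hat\vartheta1_{\{s=r\}}\big)\,\E\Delta^\perp(t)(\bar\xi_s-\xi_s).
\]
For $s=r$, the first factor is $\tO(n^{-1/2})$ by Step 1, and the second is $\tO(n^{-1/2})h^{\kappa/2}$. For $s\ne r$, the first factor is $\tO(1)$. By \eqref{taylor}, the second is then at most
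\[
Ch|\bar\tau_s-\tau_s|+C|a(t)|\,\|\bar\xi_s-\xi_s\|_2=\tO(n^{-1/2})h^{\kappa\wedge1}.
\]
Since $\E e^0\xi=0$, the term $\E e^*a(t)^\top\xi$ has this last order too. By \eqref{small},
\[
n|\E e^*\Delta(t)|=o(1)|u|^{\kappa/2}.
\]

Next, $\E e^0\Delta(t)=0$. Lemma \ref{maxi} applies to $(e^*-e^0)\Delta(t)$ with $L=\tO(n^{-1/2})$, and to $\Delta(t)^2$ with $L=O(n^{-\kappa/6})$. Also $\sum e_i^0\xi_i=O_P(n^{1/2}\log n)$, so $a(t)^\top\sum e_i^0\xi_i=o_P(1)|u|^{\kappa/2}$ by \eqref{small}. Together with \eqref{taylor}, these bounds give
\begin{equation}\label{expand}
\Lambda(t)-\Lambda(\tau_r)=\sum_{i>n_0}e_i^0\Delta_i^\perp(t)-c\vartheta|u|^\kappa+o_P(\vartheta)(1+|u|^\kappa).
\end{equation}

\emph{Step 3: the limit.} Let $\hat v=n^{-1}\sum_{i>n_0}(e_i^0)^2=(1-n_0/n)\|e^0\|_2^2+o_P(1)$. Conditioning on the $(Y_i,\xi_i)$ shows that the sum in \eqref{expand} equals $(2c\hat v)^{1/2}B_n(u)$, where $B_n$ has the law of
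\[
u\mapsto(n/2c)^{1/2}\Delta^\perp(\tau_r+un^{-1/\kappa}).
\]
The increments of this Gaussian process have variances that are bounded by $C|u-u'|^\kappa$ and converge to $|u-u'|^\kappa$. So $B_n$ converges weakly to $B$, uniformly on compact sets. Dudley's bound on dyadic intervals gives $\sup_u|B_n(u)|/(1+|u|^\kappa)^{3/4}=O_P(1)$.

In the $u$-scale, the grid used for $\tau_r^*$ has mesh tending to zero, and its window exhausts $\mathbb R$.

If $I_r<\infty$, then \eqref{expand} converges weakly on compact sets to $\Gamma_r^{1/2}B(u)-\Gamma_r|u|^\kappa/2$. With probability tending to one it is bounded above by $O_P(1)-\Gamma_r|u|^\kappa/4$. The two Riemann sums that define $n^{1/\kappa}(\tau_r^*-\tau_r)$ therefore converge jointly to the corresponding integrals. By self-similarity of $B$, their ratio has the law of $\Gamma_r^{-1/\kappa}\zeta$.

If $I_r=\infty$, then $\hat v^{1/2}=o_P(\vartheta)$, and \eqref{expand} equals $\vartheta\{-c|u|^\kappa+o_P(1)(1+|u|^\kappa)\}$. Fix $\eta>0$. With probability tending to one, this is at most $-c\vartheta|u|^\kappa/2$ for $|u|\ge\eta$, and at least $-c\vartheta\eta^\kappa/4$ on a fixed neighborhood of zero. As $\vartheta\to\infty$, the weighted mean of $|u|$ is at most $\eta+o_P(1)$. \qed

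\subsection{Proof of Theorem \ref{lam}}

Let $f(x)=\sqrt{q(\cdot|x)}$ and $\dot f=\partial_{x_r}f$, and let $\|\cdot\|$ be the norm of $L^2(\lambda)$. Integrating $\partial_{x_r}(w_jq\varphi_\Sigma)$ shows that \eqref{riesz} holds with $\ell=2\dot f/f$. Since $\dot f=0$ almost everywhere on $\{f=0\}$, we get $I_r=4\E\|\dot f(\xi)\|^2<\infty$.

\emph{Step 1: the likelihood ratio.} Let $u_n\to u$, and evaluate $\Delta$, $\Delta^\perp$ and $a$ at $\tau_r^{u_n}$. Then $N_n=\sqrt n\Delta^\perp$ is centered normal and independent of $(Y,\xi)$, with $I_r\E N_n^2\to|u|^\kappa$. Also $\sqrt n|a|\log n\to0$. With $\mathbf 1_r$ the $r$th unit vector, we claim that
\begin{equation}\label{dqm}
\E\big\|\sqrt n\big(f(\xi+\Delta\mathbf 1_r)-f(\xi)\big)-N_n\dot f(\xi)\big\|^2\to0 .
\end{equation}
Let $E_n=\{|\xi|\le\log n,\ |N_n|\le\log n\}$. Its complement has probability $o(1/n)$. It contributes $o(1)$ to \eqref{dqm}, because $\|f\|=1$ and $N_n^2\|\dot f(\xi)\|^2$ is uniformly integrable.

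On $E_n$, write
\[
f(\xi+\Delta\mathbf 1_r)-f(\xi)=\Delta\int_0^1\dot f(\xi+z\Delta\mathbf 1_r)\,dz,
\]
and note that $\sqrt n\Delta-N_n\to0$ uniformly. Given $N_n$ with $|N_n|\le\log n$, the vector $\xi+z\Delta\mathbf 1_r$ is normal with mean $O(n^{-1/2}\log n)$ and covariance $\Sigma+o(n^{-1/2})$. For large $n$, its density is thus at most $2\varphi_\Sigma$ on $\{|x|\le2\log n\}$. Hence every square integrable $L^2(\lambda)$-valued function $\phi$ satisfies
\[
\sup_{0\le z\le1}\E\big[1_{E_n}n\Delta^2\|\phi(\xi+z\Delta\mathbf 1_r)\|^2\big]\le C\,\E\|\phi(\xi)\|^2 .
\]
This bound lets us replace $\dot f$ by a bounded, uniformly continuous $L^2$ approximation, for which the convergence is immediate. This proves \eqref{dqm}.

Put $\eta_i=\{q(Y_i|\xi_i+\Delta_i\mathbf 1_r)/q(Y_i|\xi_i)\}^{1/2}-1$. Under $P_0$, \eqref{dqm} gives
\[
n\E\big(\eta_1-\tfrac12\ell_1\Delta_1^\perp\big)^2\to0,\qquad 2n\E\eta_1=-n\E\|f(\xi+\Delta\mathbf 1_r)-f(\xi)\|^2\to-|u|^\kappa/4 .
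\]
It follows that $\sum\eta_i^2\to|u|^\kappa/4$ and $\max|\eta_i|\to0$ in probability. The likelihood ratio $Z_n(u_n)=\prod(1+\eta_i)^2$ therefore satisfies
\begin{equation}\label{lr}
\log Z_n(u_n)=\sum_{i\le n}\ell_i\Delta_i^\perp-|u|^\kappa/2+o_P(1).
\end{equation}
Conditioning on the $(Y_i,\xi_i)$ as before, the finite-dimensional laws of $Z_n$ converge to those of $Z$.

Reweighting by $Z(u)$ adds the mean $\E B(u)B(v)$ to $B(v)$. Substituting this into the definition of $Z$ gives the following \emph{shift property}: under the reweighted law, $Z(u+\cdot)/Z(u)$ has the original law of $Z$.

\emph{Step 2: the lower bound.} For a finite set $F\subset[-M,M]$, put
\[
\zeta_F=\sum_{v\in F}vZ(v)\Big/\sum_{v\in F}Z(v).
\]
Projecting the rescaled estimator onto $[-M,M]$ does not increase the loss, and it makes the truncation inactive. The maximal risk is thus at least
\[
\frac1{\#F}\,\E_0\min_{|x|\le M}\sum_{u\in F}Z_n(u)(x-u)^2 .
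\]
By weak convergence and the shift property, its lower limit is at least
\[
\frac1{\#F}\sum_{u\in F}\E Z(u)(\zeta_F-u)^2=\frac1{\#F}\sum_{u\in F}\E\zeta_{F-u}^2 .
\]
Take $M=k^2$ and $F=k^{-1}\mathbb Z\cap[-k^2,k^2]$. Almost surely, $Z$ is continuous and $Z(v)\le e^{-|v|^\kappa/4}$ for large $|v|$. So $\zeta_{F-u_k}\to\zeta$ almost surely for any $u_k\in F$ with $|u_k|\le k^2-k$. Such points form a fraction of $F$ tending to one, and Fatou's lemma gives the lower bound $\E\zeta^2$.

\emph{Step 3: attainment.} We have $e^0\to\ell$ in $L^2$, $\vartheta\to I_r$ and $n_0/n\to0$. So \eqref{expand} and \eqref{lr} give
\[
\Lambda(\tau_r^{u_n})-\Lambda(\tau_r)=\log Z_n(u_n)+o_P(1).
\]
Hence $\big((n\Gamma_r)^{1/\kappa}(\tau_r^*-\tau_r),Z_n(u_n)\big)$ converges under $P_0$ to $(\zeta,Z(u))$. As $\E Z(u)=1$, Le Cam's third lemma applies (van der Vaart, 1998, Theorem 6.6). It says that under $P_{u_n}$ the first component converges to the law of $\zeta$ reweighted by $Z(u)$. By the shift property, this is the law of $u+\zeta$.

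This holds along every convergent sequence $u_n$. The maximal risk of $\tau_r^*$ over $|u|\le M$ therefore converges to $\E\min\{\zeta^2,4M^2\}$. Letting $M\to\infty$ completes the proof. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Berrendero, J.\,R., B. Bueno-Larraz and A. Cuevas (2019). An RKHS model for variable selection in functional linear regression. \emph{J. Multivariate Anal.} 170, 25--45.
\item Bickel, P.\,J. (1982). On adaptive estimation. \emph{Ann. Statist.} 10, 647--671.
\item Bierens, H.\,J. (1982). Consistent model specification tests. \emph{J. Econometrics} 20, 105--134.
\item Brillinger, D.\,R. (1983). A generalized linear model with ``Gaussian'' regressor variables. In \emph{A Festschrift for Erich L. Lehmann}. Wadsworth.
\item Damian, A., J.\,D. Lee and J. Bruna (2025). The generative leap: Sharp sample complexity for efficiently learning Gaussian multi-index models. arXiv:2506.05500.
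\item Ferraty, F., P. Hall and P. Vieu (2010). Most-predictive design points for functional data predictors. \emph{Biometrika} 97, 807--824.
\item Huber, P.\,J. (1964). Robust estimation of a location parameter. \emph{Ann. Math. Statist.} 35, 73--101.
\item Ibragimov, I.\,A. and R.\,Z. Has'minskii (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer.
\item Kneip, A., D. Po{\ss} and P. Sarda (2016). Functional linear regression with points of impact. \emph{Ann. Statist.} 44, 1--30.
\item Li, K.-C. (1991). Sliced inverse regression for dimension reduction. \emph{J. Amer. Statist. Assoc.} 86, 316--327.
\item Lindquist, M.\,A. and I.\,W. McKeague (2009). Logistic regression with Brownian-like predictors. \emph{J. Amer. Statist. Assoc.} 104, 1575--1585.
\item McKeague, I.\,W. and B. Sen (2010). Fractals with point impact in functional linear regression. \emph{Ann. Statist.} 38, 2559--2586.
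\item Po{\ss}, D., D. Liebl, A. Kneip, H. Eisenbarth, T.\,D. Wager and L. Feldman Barrett (2020). Super-consistent estimation of points of impact in nonparametric regression with functional predictors. \emph{J. R. Stat. Soc. B} 82, 1115--1140. Numbering follows arXiv:1905.09021.
\item Rubin, H. and K.-S. Song (1995). Exact computation of the asymptotic efficiency of maximum likelihood estimators of a discontinuous signal in a Gaussian white noise. \emph{Ann. Statist.} 23, 732--739.
\item Stone, C.\,J. (1975). Adaptive maximum likelihood estimators of a location parameter. \emph{Ann. Statist.} 3, 267--284.
\item van der Vaart, A.\,W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\end{list}

\end{document}
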